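\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bC}{\mathbf C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\vno}{\varnothing}
\newcommand{\lc}{\lambda_{\rm c}}

\title{The higher-point functions of the critical contact process:\\
a proof by martingales and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad and Sakai proved that the $r$-point functions of the critical
spread-out contact process on $\Zd$ converge to the moment measures of the
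canonical measure of super-Brownian motion when $d>4$, and in a local mean-field
limit when $d\le4$. We give a short proof of their theorem, with the same error
estimates and from the same input, the known behavior of the 2-point function.

The proof works in continuous time. A product formula for martingales reduces the
problem to one square function, whose mean is, by self-duality, an avoidance
probability for three independent copies of the process. For $d>4$, a single
renewal equation replaces the three expansions and the diagrammatic estimates of
the original proof. For $d\le4$, no expansion is needed.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Introduction}
In the contact process on $\Zd$, each infected site recovers at rate 1 and tries
to infect other sites at total rate $\lambda$. We consider the spread-out model,
where the infection jumps over distances of order $L$, started from one infected
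site. See \cite{Lig} for background.

For $d>4$ and large $L$, van der Hofstad and Sakai showed that the critical process
behaves on large scales like branching random walk. They proved Gaussian
asymptotics for the 2-point function in \cite{HS04}. In \cite{HS10} they deduced
that all $r$-point functions converge to the moment measures of super-Brownian
motion (SBM), following work of van der Hofstad and Slade on oriented percolation
\cite{HSl}. Through \cite{HH,HP}, this gives the asymptotics of the survival
probability and the convergence of finite-dimensional distributions. The proof in
\cite{HS10} fills most of a 94-page paper. It discretizes time, performs three
successive lace expansions, bounds the resulting diagrams uniformly in the time
step, and takes a continuum limit.

We give a new proof of the main theorem of \cite{HS10}. Like the original, it takes
the 2-point results of \cite{HS04} as input. It uses no result of \cite{HS10}. The
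simplifications are as follows.
\begin{enumerate}
\item There is no time discretization, and there are no pivotal bonds.
\item Branching is described by an exact identity. In it, the three branches at a
vertex are independent and interact only at one instant. This also gives an
explicit formula for the vertex factor.
\item The remaining interaction is handled by one renewal equation and one norm
estimate. The only diagram is the tree-graph bound on the 3-point function.
\end{enumerate}

Several ingredients have precedents. Replacing the square function of a martingale
by a multiple of the density is the method of Durrett and Perkins \cite{DP} for
long-range contact processes, and of Cox, Durrett and Perkins \cite{CDP} for voter
models. The process seen from a typical infected site, and its role in duality,
were studied by Swart \cite{Sw} and by Sturm and Swart \cite{SS}. Our renewal
equation is a relative of the inclusion-exclusion step in the lace expansion of
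Hara and Slade \cite{HaS}, and its iteration corresponds to the first expansion in
\cite{HS10}. The doubling argument in Section~\ref{s:vertex} is the classical one
behind Marchaud's inequality and Bernstein's theorem on separate smoothness
\cite{Tim}.

The closest recent work concerns unoriented percolation. Blanc-Renaudie and
Hutchcroft \cite{BH} and Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS} derive
first-order asymptotics of the $k$-point function from the 2-point function and
mixing properties of large clusters. In \cite{CCHS}, the vertex factor is expressed
through three independent incipient infinite clusters, and our formula is analogous.
The theorem below also requires a rate of convergence, which we obtain from the
renewal equation.

\subsection{The model}
Let $D$ be a probability distribution on $\Zd$ that has the lattice symmetries and
vanishes at the origin $o$. Write $\beta=L^{-d}$, $\sigma^2=\sum_x|x|^2D(x)$ and
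$\hat f(k)=\sum_xe^{\ii k\cdot x}f(x)$. We make the assumptions of
\cite[Section~5]{HS04}, which hold for the uniform distribution on
$\{0<\|x\|_\infty\le L\}$. They include $\|D\|_\infty\le C\beta$, $\sigma\asymp L$,
and $\sum_x|x|^{2+2\Delta}D(x)\le CL^{2+2\Delta}$ for some $\Delta>0$. They also give
$|\hat D(k)|\le1-c\,(L^2|k|^2\wedge1)$ on $[-\pi,\pi]^d$. Bounding $|\hat D|^n$ by
$e^{-cnL^2|k|^2}+(1-c)^{n-2}\hat D^2$ for $n\ge2$ and integrating, we get
\begin{equation}\label{rw}
\|D^{*n}\|_\infty\le C\beta n^{-d/2}\qquad(n\ge1).
\end{equation}

Let $\cS$ be the set of finite subsets of $\Zd$. When the infected set is
$B\in\cS$, the state of the site $y$ flips at rate
\[
c(y,B)=\one\{y\in B\}+\one\{y\notin B\}\,\lambda\sum_{x\in B}D(y-x).
\]
We write $\bC_t^B$ for the process started from $B$, and $\bC_t=\bC_t^{\{o\}}$. We
use two standard consequences of the graphical representation \cite{Lig}:
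\emph{additivity}, $\bC_t^{B\cup B'}=\bC_t^B\cup\bC_t^{B'}$, and
\emph{self-duality}, $\Pp(x\in\bC_t^B)=\Pp(\bC_t^{\{x\}}\cap B\ne\vno)$. The
critical value is denoted by $\lc$. The $r$-point function is
\[
\tau^{(r)}_{\vec t}(\vec x)=\Pp(x_j\in\bC_{t_j}\text{ for }j=1,\dots,r-1),
\]
and we abbreviate $\tau_t=\tau_t^{(2)}$.

\subsection{Previous results for the 2-point function}
For $d\le4$, the range grows with the time scale $T$:
\[
L=L_1T^b,\qquad\text{where}\quad\alpha=bd+\tfrac{d-4}2>0.
\]
In that case $D$, $\sigma$ and $\beta$ depend on $T$. We set $T_\star=T\log T$ for
$d\le4$, and $T_\star=\infty$ for $d>4$.

\begin{theorem}[The 2-point function \cite{HS04}]\label{thm:2pt}\
\begin{enumerate}[(i)]
\item Let $d>4$, $L\ge L_0(d)$ and $\lambda=\lc$. There are constants $A,v$ such
that $\lc,A,v$ are all $1+O(\beta)$ and, for every
$\delta\in(0,1\wedge\Delta\wedge\frac{d-4}2)$,
\begin{equation}\label{2pthigh}
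\hat\tau_t\big(\tfrac k{\sqrt{v\sigma^2t}}\big)=Ae^{-\frac{|k|^2}{2d}}
\Big(1+O\big(|k|^2(1+t)^{-\delta}\big)+O\big((1+t)^{-(d-4)/2}\big)\Big).
\end{equation}
\item Let $d\le4$, $\delta\in(0,1\wedge\Delta\wedge\alpha)$ and $L_1\gg1$. There are
$\mu\in(0,\alpha-\delta)$ and $\lambda_T=1+O(T^{-\mu})$ such that, for
$\lambda=\lambda_T$ and $0<t\le T_\star$,
\begin{equation}\label{2ptlow}
\hat\tau_t\big(\tfrac k{\sqrt{\sigma^2t}}\big)=e^{-\frac{|k|^2}{2d}}
\Big(1+O(T^{-\mu})+O\big(|k|^2(1+t)^{-\delta}\big)\Big).
\end{equation}
\end{enumerate}
Both estimates are uniform in $k$ with $|k|^2/\log(2+t)$ sufficiently small. In
both cases there is $K=K(d)$ such that, for $t\le T_\star$,
\begin{equation}\label{2ptbds}
\hat\tau_t(0)\le K,\qquad\sum_x|x|^2\tau_t(x)\le K\sigma^2t,\qquad
\|\tau_t\|_\infty\le e^{-t}+K\beta(1+t)^{-d/2}.
\end{equation}
\end{theorem}

\subsection{The $r$-point function for $r\ge3$}
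The Fourier transforms of the moment measures of the canonical measure of SBM are
given by $\hat M_t^{(1)}(k)=e^{-|k|^2t/2d}$ and, for $n\ge2$ and $J=\{1,\dots,n\}$,
\begin{equation}\label{Mdef}
\hat M^{(n)}_{\vec t}(\vec k)=\int_0^{\min_jt_j}\!ds\;\hat M_s^{(1)}(k_1+\dots+k_n)
\sum_{\vno\ne I\subset J\setminus\{1\}}\hat M^{(|I|)}_{\vec t_I-s}(\vec k_I)\,
\hat M^{(n-|I|)}_{\vec t_{J\setminus I}-s}(\vec k_{J\setminus I}).
\end{equation}
Here $\vec t_I-s=(t_j-s)_{j\in I}$. We prove the following, which is
\cite[Theorem~1.2]{HS10}.

\begin{theorem}[Convergence to the moment measures of SBM]\label{thm:main}\
\begin{enumerate}[(i)]
\item In the setting of Theorem~\ref{thm:2pt}(i), with $L_0(d)$ large enough, there
is $V=V(d,L)=2+O(L^{-d})$ such that, for every $r\ge2$ and
$\vec t\in(0,\infty)^{r-1}$, as $T\uparrow\infty$,
\[
\hat\tau^{(r)}_{T\vec t}\big(\tfrac{\vec k}{\sqrt{v\sigma^2T}}\big)
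=A(A^2VT)^{r-2}\Big(\hat M^{(r-1)}_{\vec t}(\vec k)+O(T^{-\delta})\Big),
\]
uniformly for bounded $\vec k$.
\item In the setting of Theorem~\ref{thm:2pt}(ii), for every $r\ge2$, as
$T\uparrow\infty$,
\[
\hat\tau^{(r)}_{T\vec t}\big(\tfrac{\vec k}{\sqrt{\sigma^2T}}\big)
=(2T)^{r-2}\Big(\hat M^{(r-1)}_{\vec t}(\vec k)
+O\big((1\vee\bar t)^{r-2}\,T^{-\mu\wedge\delta}\big)\Big),
\]
uniformly for bounded $\vec k$ and $\vec t\in(0,\log T]^{r-1}$. Here $\bar t$ is the
second-largest component of $\vec t$, and $\bar t=0$ if $r=2$.
\end{enumerate}
\end{theorem}

In (ii) we have made the dependence on $\vec t$ explicit. For fixed $\vec t$ the
error is $O(T^{-\mu\wedge\delta})$, as in \cite{HS10}. That error can also be had
uniformly in $\vec t\in(0,\log T]^{r-1}$. To see this, take $\lambda_T$ and $\mu'$
from Theorem~\ref{thm:2pt}(ii) for some $\delta'>\delta$. Then
Theorem~\ref{thm:2pt}(ii) holds for $\delta$ with this $\lambda_T$ and any
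$\mu\in(0,\mu')$, and $(\log T)^{r-2}T^{-\mu'\wedge\delta'}=O(T^{-\mu\wedge\delta})$.

We do not treat the time-discretized process, which is an intermediate step in
\cite{HS10} and includes oriented percolation.

\subsection{Organization}
Section~\ref{s:outline} reduces Theorem~\ref{thm:main} to
Proposition~\ref{prop:main}. Section~\ref{s:seen} computes the square function and
proves that proposition for $d\le4$. Section~\ref{s:renewal} derives and solves the
renewal equation. Section~\ref{s:vertex} identifies $V$ and proves the proposition
for $d>4$.

\section{Outline of the proof}\label{s:outline}

\subsection{Notation and overview}
All time variables lie in $[0,T_\star]$, $T$ is large, and
$\lambda\in[\frac12,2]$. For $d\le4$ we set $A=v=1$ and $V=2$. Let
\[
g_t(k)=e^{-v\sigma^2|k|^2t/2d},\qquad q=\one_o+\lambda D,\qquad
X^k(B)=\sum_{x\in B}e^{\ii k\cdot x},
\]
so that $\hat\tau^{(r)}_{\vec t}(\vec k)=\E\prod_jX^{k_j}(\bC_{t_j})$. For functions
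$f,f'$ on $\cS$, define
\begin{gather*}
P_tf(B)=\E f(\bC_t^B),\qquad\nabla_yf(B)=f(B\cup\{y\})-f(B\setminus\{y\}),\\
\Gamma(f,f')(B)=\sum_yc(y,B)\,\nabla_yf(B)\,\nabla_yf'(B).
\end{gather*}
We call $\Gamma$ the square function. From the definition of $c$, additivity and
\eqref{2ptbds},
\begin{equation}\label{basic}
c(y,B)\le\sum_{x\in B}q(y-x),\qquad|P_tX^k(B)|\le K|B|,\qquad|\nabla_yP_tX^k|\le K.
\end{equation}

The conditional expectation of $X^k(\bC_t)$ given the past is a martingale with
jumps of size at most $K$. A product of such martingales therefore grows mainly
through the square functions of pairs of factors. If each square function may be
replaced by a multiple of $X^{k_i+k_j}(\bC_s)$, then the number of factors drops by
one, and we obtain the recursion for the moments of SBM. Proposition~\ref{prop:main}
justifies this replacement.

Fix $R<\infty$. We call $k$ \emph{admissible} if $\sigma^2|k|^2\le R/T$. We call a
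time admissible if it is at most $T$ (for $d>4$) or $T\log T$ (for $d\le4$).
Throughout, $H\ge T$ is an admissible time, so $H=T$ for $d>4$. For $d>4$ we fix
$\kappa\in(\delta,1\wedge\Delta\wedge\frac{d-4}2)$. Our errors are
\[
\begin{array}{lll}
\eps(t)=T^{\kappa-\delta}(1+t)^{-\kappa},&\quad\bar\eps=T^{-\delta}&\qquad(d>4),\\[2pt]
\eps(t)=T^{-\mu\wedge\delta},&\quad\bar\eps=T^{-\mu\wedge\delta}&\qquad(d\le4).
\end{array}
\]
In both cases $\eps$ is nonincreasing, $\int_0^H\eps(t)\,dt\le CH\bar\eps$, and
$1/H\le\bar\eps$.

Constants may depend on $d,\delta,\kappa,R,L_1,b,\mu$ and the number of factors in a
product, but not on $T$, $H$, or the times and momenta. For $d>4$ they can depend on
$L$ only through the error terms in \eqref{2pthigh}. In particular, those in
Section~\ref{s:seen} and Lemma~\ref{lem:kernel} do not depend on $L$.

\subsection{The main identity and estimates}
Let $J$ be a finite set. For $j\in J$, let $0\le s_j\le t_j$ and $|f_j(B)|\le C|B|$,
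and consider the stopped martingale
\begin{equation}\label{mart}
N_s^j=(P_{t_j-s\wedge s_j}f_j)(\bC_{s\wedge s_j}).
\end{equation}
We call it admissible if $f_j=X^{k_j}$ with $k_j$ and $t_j$ admissible.

\begin{lemma}[Product formula]\label{lem:prod}
With the sign $-$ for $y\in\bC_s$ and $+$ otherwise,
\begin{equation}\label{prod}
\E\prod_{j\in J}N^j_{s_j}=\prod_{j\in J}N_0^j+\sum_{\substack{I\subset J\\|I|\ge2}}
\int_0^{\min_{j\in I}s_j}\!\!\E\bigg[\prod_{l\notin I}N_s^l\;\sum_yc(y,\bC_s)
\prod_{j\in I}\big(\pm\nabla_yP_{t_j-s}f_j(\bC_s)\big)\bigg]ds.
\end{equation}
\end{lemma}

\begin{proof}
Apply Dynkin's formula to the product, between consecutive values of the $s_j$. A
flip of $y$ at time $s$ adds $\pm\nabla_yP_{t_j-s}f_j(\bC_s)$ to each $N^j$ with
$s<s_j$. Expand the product in these increments. By the backward equation, the terms
with exactly one increment cancel the time derivative. The other terms give
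\eqref{prod}. All integrands are polynomially bounded in the number of infected
sites, which is dominated by a Yule process, so integrability is not an issue.
\end{proof}

Take $p\ge2$ factors with $f_j=X^0$ and $s_j=t_j=t$. By \eqref{basic}, we obtain
$\E|\bC_t|^p\le K^p+C\int_0^t\E|\bC_s|^{p-1}ds$. Hence
$\E|\bC_t|^p\le C_p(1+t)^{p-1}$ for all integers $p\ge1$. By H\"older's inequality,
\begin{equation}\label{mom}
\E\prod_{l=1}^p|\bC_{u_l}|\le CH^{p-1}\qquad(u_1,\dots,u_p\le H).
\end{equation}
Put $\Xi=1+\sum_l|\bC_{u_l}|$. All moments of $\Xi/H$ are bounded. Splitting
according to whether $\Xi^m\le H^{m+\gamma}$ and using Markov's inequality, we find
that for every $\gamma>0$ and integer $m\ge0$,
\begin{equation}\label{trunc}
\E[\Xi^m\Lambda]\le H^{m+\gamma}\,\E\Lambda+C_{m,\gamma}H^{-2}
\qquad\text{whenever }0\le\Lambda\le C\Xi^2.
\end{equation}

\begin{prop}[Replacement of the square function]\label{prop:main}
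For $d>4$ there is $V=V(d,L)=2+O(\beta)$, and for $d\le4$ we take $V=2$, such that
the following hold for admissible times and momenta.
\begin{enumerate}[(a)]
\item $\hat\tau_t(k)=Ag_t(k)+O(\eps(t))$.
\item Let
\begin{equation}\label{Zdef}
Z=\Gamma(P_{t_1}X^{k_1},P_{t_2}X^{k_2})-A^2V\,g_{t_1}(k_1)\,g_{t_2}(k_2)\,X^{k_1+k_2}.
\end{equation}
If $Y$ is a product of $m\ge0$ admissible martingales and $s\le H$, then
\[
\big|\E[Z(\bC_s)Y_s]\big|\le CH^m\big(\eps(s)+\eps(t_1)+\eps(t_2)\big).
\]
\end{enumerate}
\end{prop}

\subsection{Induction in $r$}
\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:main}]
Let $n=r-1$. Iterating \eqref{Mdef} writes $\hat M^{(n)}_{\vec t}(\vec k)$ as a sum
over binary trees, with the root at time 0 and leaf $j$ at time $t_j$. Each edge has
weight $\hat M^{(1)}_u(k)$, where $u$ is its duration and $k$ is the sum of the $k_j$
above it. The times of the $n-1$ branch points increase away from the root and are
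integrated out.

Define $G(\vec s,\vec t,\vec k)$ in the same way, but with $g$ in place of
$\hat M^{(1)}$, and with the branch point next to leaf $j$ restricted to times at
most $s_j$. For $n=1$, $G=g_{t_1}(k_1)$. For $n\ge2$, the latest branch point joins
two leaves, so
\begin{equation}\label{Grec}
G(\vec s,\vec t,\vec k)=\sum_{i<j}\int_0^{s_i\wedge s_j}
g_{t_i-s}(k_i)\,g_{t_j-s}(k_j)\,G_s^{ij}\,ds.
\end{equation}
Here $G_s^{ij}$ is the value of $G$ for $n-1$ leaves, with data $(s,s,k_i+k_j)$ and
$(s\wedge s_l,t_l,k_l)$ for $l\ne i,j$.

We claim that, for every $R$ and all admissible martingales with $s_j\le H$,
\begin{equation}\label{claim}
\E\prod_{j=1}^nN^j_{s_j}=A(A^2V)^{n-1}G(\vec s,\vec t,\vec k)+
\begin{cases}O(\eps(t_1))&(n=1),\\O(H^{n-1}\bar\eps)&(n\ge2).\end{cases}
\end{equation}
For $n=1$ this is Proposition~\ref{prop:main}(a). For $n\ge2$ we use \eqref{prod}.
By \eqref{basic} and \eqref{mom}, the initial term and the terms with $|I|\ge3$ are
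$O(H^{n-2})$. By Proposition~\ref{prop:main}(b) with $m=n-2$, the term with
$I=\{i,j\}$ equals
\[
A^2V\int_0^{s_i\wedge s_j}g_{t_i-s}(k_i)\,g_{t_j-s}(k_j)\,
\E\Big[X^{k_i+k_j}(\bC_s)\prod_{l\ne i,j}N_s^l\Big]ds+O(H^{n-1}\bar\eps).
\]
The expectation has the form in \eqref{claim}, with $n-1$ factors, with $4R$ in place
of $R$, and with the data of $G_s^{ij}$. The induction hypothesis and \eqref{Grec}
now give \eqref{claim}.

For $d>4$ we may assume $\max_jt_j\le1$, by rescaling $T$, $\vec t$ and $\vec k$.
Apply \eqref{claim} to the times $Tt_j$ and momenta $k_j/\sqrt{v\sigma^2T}$, with
$H=T(1\vee\bar t)$ and $s_j=Tt_j\wedge H$. At most one $Tt_j$ exceeds $H$, so the
left side is the Fourier transform of the $r$-point function. Every branch point lies
below two leaves, so the restrictions in $G$ are void, and
$G=T^{n-1}\hat M^{(n)}_{\vec t}(\vec k)$. This proves the theorem.
\end{proof}

\section{The process seen from an infected site}\label{s:seen}

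\subsection{A norm for random sets}
Write $\tau_t=e^{-t}\one_o+\tau_t^\circ$, and note that $\tau_t^\circ\ge0$.

\begin{lemma}[Convolution bounds]\label{lem:conv}
For all $s$ and $u$,
\[
\|\tau_u*\tau_s\|_\infty\le\frac C{(1+s+u)^{d/2}},\qquad
\|\tau_u*\tau_s^\circ\|_\infty+\|\tau_u*\tau_s*D\|_\infty\le\frac{C\beta}{(1+s+u)^{d/2}}.
\]
\end{lemma}

\begin{proof}
We first check that $\|\tau_t^\circ\|_\infty\le C\beta(1+t)^{-d/2}$. For
$t\ge2\log(1/\beta)$, this follows from \eqref{2ptbds}, since
$e^{-t}\le\beta e^{-t/2}$. For smaller $t$ we have $(\lambda-1)t\le C$. Then it follows
from \eqref{rw} and the branching random walk bound
$\tau_t^\circ\le e^{-t}\sum_{n\ge1}(\lambda t)^nD^{*n}/n!$.

Now use the $\ell^\infty$ norm on the factor with the larger time, and the $\ell^1$
norm on the others. If that factor is $\tau_t$, then in the second bound treat its
part $e^{-t}\one_o$ by using the $\ell^\infty$ norm on $\tau_s^\circ$ or $D$ instead.
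\end{proof}

For $h\colon\Zd\to[0,\infty)$, put
\[
h[B]=\sum_{x\in B}h(x),\qquad
\Theta(h)=\|h\|_\infty+\int_0^{T_\star}\|\tau_u*h\|_\infty\,du.
\]
The functional $\Theta$ is monotone, subadditive, and invariant under translations
and reflection. Also $\Theta(p*h)\le\|p\|_1\Theta(h)$. Let $\hat\beta=\beta$ for
$d>4$, and $\hat\beta=T^{-\alpha}(\log T)^2$ for $d\le4$. Then
$\beta\int_0^{T_\star}\!\int_0^{T_\star}(1+s+u)^{-d/2}ds\,du\le C\hat\beta$, so
Lemma~\ref{lem:conv} gives
\begin{equation}\label{Thsmall}
\Theta(D)+\Theta(\tau_t^\circ)+\int_0^{T_\star}\Theta(\tau_u^\circ)\,du\le C\hat\beta.
\end{equation}
For $d>4$ it also gives
\begin{equation}\label{Thdecay}
\Theta(\tau_u*\tau_s)\le C(1+s+u)^{1-d/2},\qquad
\Theta(\tau_s*D)\le C\beta(1+s)^{1-d/2}.
\end{equation}

For a complex measure $\nu$ on $\cS$, let $\|\nu\|$ be the least number such that
\begin{equation}\label{norm}
|\nu|(\cS)\le\|\nu\|\qquad\text{and}\qquad
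\int h[B]\,|\nu|(dB)\le\|\nu\|\,\Theta(h)\quad\text{for all }h\ge0.
\end{equation}
This is a norm, and it is monotone in $|\nu|$. It does not increase if each $B$ is
replaced by a subset of $B+y$, for a fixed $y$. It at most doubles if one point is
added to each $B$.

The basic example is the infected set seen from one of its points:
\[
Q_t^k(B)=\sum_xe^{-\ii k\cdot x}\,\Pp\big(x\in\bC_t,\ (\bC_t-x)\setminus\{o\}=B\big).
\]
Write $Q_t=Q_t^0$ and $\rho_t(y)=Q_t\{B:y\in B\}$. Then $|Q_t^k|\le Q_t$ and
$Q_t^k(\cS)=\hat\tau_t(k)$. We also use the weight $w_s(x)=1+s+|x|^2/\sigma^2$, which
satisfies $w_s(x+y)\le2w_s(x)w_0(y)$.

\begin{lemma}[Neighbors of an infected site]\label{lem:nbr}
For $h\ge0$ with $\Theta(h)<\infty$, there is a function $\tau_s^h$ such that, for
all $x,z\in\Zd$ and $\theta\in[0,1]$,
\begin{equation}\label{nbr}
\E\big[\one\{x\in\bC_s\}\,h[\bC_s-z]\big]\le\tau_s^h(x),\qquad
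\sum_xw_s(x)^\theta\tau_s^h(x)\le C(1+s)^\theta\Theta(h).
\end{equation}
Moreover, $\|Q_t\|\le C$ and $\Theta(\rho_t)\le C\hat\beta$.
\end{lemma}

\begin{proof}
Apply \eqref{prod} to the indicators of $x\in B$ and $x'\in B$. By additivity and
\eqref{basic}, we obtain a tree-graph inequality (cf.\ \cite{AN}), valid also for
$x=x'$:
\begin{equation}\label{tree}
\Pp(x,x'\in\bC_s)\le\tau_s(x)\tau_s(x')
+\int_0^s\sum_y(q*\tau_{s-u})(y)\,\tau_u(x-y)\,\tau_u(x'-y)\,du.
\end{equation}
Multiplying by $h(x'-z)$ and summing over $x'$ gives the first bound in \eqref{nbr},
with
\[
\tau_s^h=K\|h\|_\infty\tau_s+\int_0^s\|\tau_u*h\|_\infty\,(q*\tau_{s-u}*\tau_u)\,du.
\]
The second bound follows from \eqref{2ptbds} for $\theta=0,1$, and then from
H\"older's inequality. Taking $z=x$ and summing over $x$ gives $\|Q_t\|\le C$.

Finally, $\rho_t(o)=0$, and $\tau_u*\tau_u\le2\tau_u*\tau_u^\circ$ away from $o$.
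Summing \eqref{tree} over $x$, with $x'-x$ fixed, therefore gives
$\rho_t\le C\big(\tau_t*\tau_t^\circ+\int_0^t\tau_u*\tau_u^\circ\,du\big)$. Now use
\eqref{Thsmall}.
\end{proof}

\subsection{The square function}
By self-duality, $P_tX^k(B)=\sum_xe^{\ii k\cdot x}\Pp(\bC_t^{\{x\}}\cap B\ne\vno)$.
Adding $y$ to $B$ changes the event on the right only if $\bC_t^{\{x\}}$ contains
$y$ and no other point of $B$. By translation invariance,
\begin{equation}\label{dual}
\nabla_yP_tX^k(B)=e^{\ii k\cdot y}\varphi_t^k(B-y),\qquad\text{where}\quad
\varphi_t^k(B)=Q_t^k\{B':B'\cap B=\vno\}.
\end{equation}

For $S\in\cS$ and a complex measure $\nu$ on $\cS$, define
\[
f_S^k(B)=\sum_{x\in B}e^{\ii k\cdot x}\,\one\{B\cap(x+S)=\vno\},\qquad
f_\nu^k=\int f_S^k\,\nu(dS).
\]
Thus $f^k_\vno=X^k$ and $|f_\nu^k(B)|\le\|\nu\|\,|B|$. The function $f=f_\nu^k$
satisfies $f(B+y)=e^{\ii k\cdot y}f(B)$ and $f(\vno)=0$, and so does $P_tf$. Let $B_<$
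be the set of points of $B$ that precede $o$ lexicographically. Adding the points of
$B$ one at a time, we get, with $U_t=\nabla_oP_tf$,
\begin{equation}\label{tele}
\nabla_yP_tf(B)=e^{\ii k\cdot y}U_t(B-y),\qquad
P_tf(B)=\sum_{x\in B}e^{\ii k\cdot x}\,U_t\big((B-x)_<\big).
\end{equation}

\begin{lemma}[Representation of the square function]\label{lem:square}
Let $k=k_1+k_2$ and
\[
S(y,B_1,B_2)=(\{y\}\setminus\{o\})\cup(y+B_1)\cup(y+B_2).
\]
Let $\nu$ be the image under this map of the measure
$q(y)e^{\ii k\cdot y}Q_{t_1}^{k_1}(dB_1)Q_{t_2}^{k_2}(dB_2)$. Then
$\Gamma(P_{t_1}X^{k_1},P_{t_2}X^{k_2})=f_\nu^k$ and $\|\nu\|\le C$. Moreover,
\begin{equation}\label{meanfield}
\E\Big|f_\nu^k(\bC_s)-\hat q(k)\,\hat\tau_{t_1}(k_1)\,\hat\tau_{t_2}(k_2)\,
X^k(\bC_s)\Big|\le C\hat\beta.
\end{equation}
\end{lemma}

\begin{proof}
The flip rate can be written as
$c(y',B)=\sum_{x\in B}q(y'-x)\one\{y'=x\text{ or }y'\notin B\}$. Insert this and
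\eqref{dual} into the definition of $\Gamma$, and put $y'=x+y$. This gives
$\Gamma=f_\nu^k$. The bound on $\|\nu\|$ follows from $\|Q_t\|\le C$ and
$h[S]\le h(y)+h[y+B_1]+h[y+B_2]$.

The coefficient of $X^k$ in \eqref{meanfield} is $\nu(\cS)$. Let
$h(y)=|\nu|\{S:y\in S\}$. A union bound gives
$|f_\nu^k(B)-\nu(\cS)X^k(B)|\le\sum_{x\in B}h[B-x]$. By \eqref{nbr}, the left side of
\eqref{meanfield} is thus at most $C\Theta(h)$. Since
$h\le C(D+q*\rho_{t_1}+q*\rho_{t_2})$, we have $\Theta(h)\le C\hat\beta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main} for $d\le4$}
Here $\hat\beta\le T^{-c}\bar\eps$ for some $c>0$ and large $T$, since $\mu<\alpha$.

(a) We only have to remove the restriction on $k$ in \eqref{2ptlow}. By \eqref{dual},
$|\varphi_t^k(B)-\hat\tau_t(k)|\le\rho_t[B]$. The Markov property and \eqref{tele}
then give
\[
|\hat\tau_{s+t}(k)-\hat\tau_s(k)\hat\tau_t(k)|\le\int\rho_t[B]\,Q_s(dB)\le C\hat\beta.
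\]
Hence $\hat\tau_t(k)=\hat\tau_u(k)^\ell+O(\hat\beta)$ for any fixed integer $\ell$,
where $u=t/\ell$. For $t\le T\log T$ we have
$\sigma^2|k|^2u/\log(2+u)\le2R/\ell$, so \eqref{2ptlow} applies to $\hat\tau_u(k)$ if
$\ell$ is large. Since
$g_u(k)\sigma^2|k|^2u^{1-\delta}\le C(\sigma^2|k|^2)^\delta\le CT^{-\delta}$, it yields
$\hat\tau_u(k)=g_u(k)+O(\bar\eps)$. This proves (a).

(b) We have $\hat q(k)=2+O(T^{-\mu}+T^{-1})$. By (a), the coefficient of $X^k$ in
\eqref{meanfield} is $2g_{t_1}(k_1)g_{t_2}(k_2)+O(\bar\eps)$. Therefore
$|Z(\bC_s)|\le\Lambda+C\bar\eps\,|\bC_s|$, where $\Lambda\le C|\bC_s|$ is the random
variable in \eqref{meanfield}. Each factor of $Y_s$ is bounded by $K|\bC_u|$ for some
$u\le H$. By \eqref{mom} and \eqref{trunc},
\[
\E|Z(\bC_s)Y_s|\le C\big(H^{m+\gamma}\hat\beta+H^{-2}+H^m\bar\eps\big),
\]
which is at most $CH^m\bar\eps$ for small $\gamma$.\qed

\section{Linear expansion for the effect of one site}\label{s:renewal}
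From now on $d>4$. By \eqref{2pthigh} with exponent $\kappa$,
\begin{equation}\label{gauss}
\hat\tau_t(k)=Ag_t(k)+O\big((1+t)^{-\kappa}\big)\qquad\text{whenever }\sigma^2|k|^2t\le R.
\end{equation}
(For large $t$ the condition on $k$ in Theorem~\ref{thm:2pt} holds, and for bounded
$t$ there is nothing to prove.) This implies Proposition~\ref{prop:main}(a).

\subsection{The renewal equation}
For $B\in\cS$, let
\[
\zeta_s=\bC_s^{B\setminus\{o\}},\qquad\eta_s=\bC_s^{B\cup\{o\}}\setminus\zeta_s.
\]
Thus $\eta_s$ is the set of sites that are infected only because of $o$. The pair
$(\zeta,\eta)$ is Markov. The set $\eta$ evolves as a contact process, with two
exceptions: a site $x\in\eta$ is removed when it is infected from $\zeta$, and an
infection from $\eta$ onto a site $y\in\zeta$ is suppressed. These collisions occur at
$z$ with rate
\[
\chi_s(z)=\lambda\sum_{x\in\eta_s}\sum_{y\in\zeta_s}D(x-y)\big(\one\{z=x\}+\one\{z=y\}\big).
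\]
We obtain the same jump rates if we build $\zeta$ from one graphical representation,
and $\eta$ from an independent one subject to the two exceptions. So $\eta$ is
contained in a copy of $\bC$ that is independent of $\zeta$. For every increasing
$F\ge0$, it follows that
\begin{equation}\label{indep}
\E\big[\one\{y\in\zeta_s\}F(\eta_s)\big]\le\sum_{a\in B}\tau_s(y-a)\;\E F(\bC_s).
\end{equation}
We record the position of a collision, and the set $\eta_s$ seen from it, in the
kernel
\[
\Pi_s(B;z,B')=\E\big[\chi_s(z)\,\one\{\eta_s-z=B'\}\big].
\]

\begin{lemma}[Renewal equation]\label{lem:renewal}
Let $f=f^k_{\nu'}$ with $\|\nu'\|\le C$, and let $U_t=\nabla_oP_tf$. Then
\begin{equation}\label{renewal}
U_t(B)=\E f(\bC_t)+\cR_t(B)-\int_0^tds\sum_{z,B'}e^{\ii k\cdot z}\,\Pi_s(B;z,B')\,U_{t-s}(B').
\end{equation}
Here $\cR_t=0$ if $f=X^k$. In general, $|U_t|\le C+|\cR_t|$ and, for every $\nu$,
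\begin{equation}\label{Rbd}
\int|\cR_t|\,d|\nu|\le C\|\nu\|(1+t)^{2-d/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cR_t(B)=\E[f(\zeta_t\cup\eta_t)-f(\zeta_t)-f(\eta_t)]$, which vanishes for
$f=X^k$. Then $U_t(B)=\E f(\eta_t)+\cR_t(B)$, and $|\E f(\eta_t)|\le CK$. Compared
with the contact process, a collision at $z$ changes a function $F$ of $\eta$ by
$-\nabla_zF(\eta)$. Dynkin's formula therefore gives
\[
\frac d{ds}\,\E\,P_{t-s}f(\eta_s)=-\E\sum_z\chi_s(z)\,\nabla_zP_{t-s}f(\eta_s).
\]
Integrating over $[0,t]$ and using \eqref{tele} gives \eqref{renewal}.

For disjoint sets $\zeta$ and $\eta$,
\[
|f_S^k(\zeta\cup\eta)-f_S^k(\zeta)-f_S^k(\eta)|\le\sum_{y\in S}\sum_x
\big(\one\{x\in\zeta,\,x+y\in\eta\}+\one\{x\in\eta,\,x+y\in\zeta\}\big).
\]
By \eqref{indep}, it follows that $|\cR_t(B)|\le h[B]$, where
\[
h(a)=\int|\nu'|(dS)\sum_{y\in S}\big((\tau_t*\tau_t)(a+y)+(\tau_t*\tau_t)(a-y)\big).
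\]
By \eqref{norm} for $\nu'$ and \eqref{Thdecay}, we have
$\|\tau_u*h\|_\infty\le C\Theta(\tau_u*\tau_t*\tau_t)\le C(1+t+u)^{1-d/2}$ for all
$u\ge0$. Hence $\Theta(h)\le C(1+t)^{2-d/2}$, and \eqref{Rbd} follows from
\eqref{norm} for $\nu$.
\end{proof}

\subsection{Bound on the kernel}
\begin{lemma}[Contraction]\label{lem:kernel}
For a positive measure $\nu$, let
$\nu^\theta(B')=\sum_{B,z}\nu(B)\,w_s(z)^\theta\,\Pi_s(B;z,B')$. Then, with $C_0$
independent of $L$ and $\kappa$,
\[
\|\nu^0\|\le C_0\beta(1+s)^{1-d/2}\|\nu\|,\qquad
\|\nu^\kappa\|\le C(1+s)^{\kappa+1-d/2}\|\nu\|.
\]
\end{lemma}

\begin{proof}
Let $\theta\in\{0,\kappa\}$ and $D_\theta=w_0^\theta D$. For both choices
$z\in\{x,y\}$ in $\chi_s$, we have
$w_s(z)^\theta D(x-y)\le2w_s(x)^\theta D_\theta(x-y)$. Apply \eqref{indep} with
$F(\eta)=\one\{x\in\eta\}h[\eta-z]$, and then \eqref{nbr} and \eqref{norm}. This gives
\begin{align*}
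\int h[B']\,\nu^\theta(dB')
&\le C\sum_xw_s(x)^\theta\tau_s^h(x)\int\nu(dB)\sum_{a\in B}(D_\theta*\tau_s)(x-a)\\
&\le C(1+s)^\theta\,\Theta(h)\,\|\nu\|\,\Theta(D_\theta*\tau_s).
\end{align*}
The same computation, with $\tau_s$ in place of $\tau_s^h$ and 1 in place of
$\Theta(h)$, bounds $\nu^\theta(\cS)$. To finish, use \eqref{Thdecay}: its second
bound for $\theta=0$, and its first bound together with $\|D_\kappa\|_1\le2$ for
$\theta=\kappa$.
\end{proof}

We now fix $L_0(d)$ so large that $C_0\beta\int_0^\infty(1+s)^{1-d/2}ds\le\frac12$.

\begin{prop}[Linear expansion]\label{prop:exp}
Let $\nu$ be a complex measure with $\|\nu\|<\infty$.
\begin{enumerate}[(a)]
\item Let $f=f^k_{\nu'}$ with $\|\nu'\|\le C$, and let $\eps_0\ge0$. If
$|\E f(\bC_u)|\le C((1+u)^{-\kappa}+\eps_0)$ for all $u\le t$, then
\[
\int|\nabla_oP_tf|\,d|\nu|\le C\|\nu\|\big((1+t)^{-\kappa}+\eps_0\big).
\]
\item There is a function $\psi$ on $\Zd$, depending only on $\nu$, such that
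$\sum_zw_0(z)^\kappa|\psi(z)|\le C\|\nu\|$ and
\[
\int\varphi_t^k\,d\nu=Ag_t(k)\,\hat\psi(k)+O\big(\|\nu\|(1+t)^{-\kappa}\big)
\qquad\text{whenever }\sigma^2|k|^2t\le R.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $\vec s\in[0,\infty)^n$, write $s=s_1+\dots+s_n$ and
\[
\nu_{\vec s}(z,B_n)=\sum_{z_1+\dots+z_n=z}\ \sum_{B_0,\dots,B_{n-1}}\nu(B_0)
\prod_{j=1}^n\Pi_{s_j}(B_{j-1};z_j,B_j).
\]
For $n=0$ this is $\one_o(z)\nu(B_0)$. For $n\ge1$ we have
$w_s(z)^\kappa\le n\sum_jw_{s_j}(z_j)^\kappa$. In each of the $n$ resulting terms, use
the second bound of Lemma~\ref{lem:kernel} once and the first bound $n-1$ times. Since
$\kappa<\frac{d-4}2$, the time integrals converge, and
\begin{equation}\label{sum}
\sum_{n\ge0}\int d\vec s\;\Big\|\sum_zw_s(z)^\kappa\,|\nu_{\vec s}(z,\cdot)|\Big\|
\le\|\nu\|+C\|\nu\|\sum_{n\ge1}n^22^{-n}\le C\|\nu\|.
\end{equation}
Now iterate \eqref{renewal}. By $|U_t|\le C+|\cR_t|$ and \eqref{Rbd}, the remainder
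after $n$ steps is $O(2^{-n}\|\nu\|)$. Hence
\begin{equation}\label{series}
\int U_t\,d\nu=\sum_{n\ge0}(-1)^n\int_{s\le t}d\vec s\sum_{z,B}e^{\ii k\cdot z}\,
\nu_{\vec s}(z,B)\,\big(\E f(\bC_{t-s})+\cR_{t-s}(B)\big).
\end{equation}

(a) After multiplying $\nu$ by a function of modulus one, we may assume that the left
side of \eqref{series} is $\int|U_t|\,d|\nu|$. The claim follows from the hypothesis,
\eqref{Rbd}, \eqref{sum} and the inequality
$(1+t-s)^{-\kappa}\le(1+s)^\kappa(1+t)^{-\kappa}$.

(b) For $f=X^k$ we have $U_t=\varphi_t^k$, and the last factor in \eqref{series} is
$\hat\tau_{t-s}(k)$. We claim that
\[
\big|\one\{s\le t\}\,\hat\tau_{t-s}(k)-Ag_t(k)\big|\le C\Big(\frac{1+s}{1+t}\Big)^\kappa.
\]
For $s>t$ this is trivial. For $s\le t$ it follows from \eqref{gauss} and
$|g_{t-s}(k)-g_t(k)|\le C\frac{1+s}{1+t}$. By \eqref{sum}, part (b) holds with
$\psi(z)=\sum_n(-1)^n\int\nu_{\vec s}(z,\cS)\,d\vec s$.
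\end{proof}

\section{The vertex factor and the replacement estimate}\label{s:vertex}

\subsection{Asymptotics of the mean square function}
For $\vec t=(t_0,t_1,t_2)$ and $\vec k=(k_0,k_1,k_2)$, define
\begin{equation}\label{Wdef}
W(\vec t,\vec k)=\sum_yq(y)\,e^{-\ii k_0\cdot y}\,
\big(Q_{t_0}^{k_0}\otimes Q_{t_1}^{k_1}\otimes Q_{t_2}^{k_2}\big)
\big\{(B_0\cup\{o\})\cap S(y,B_1,B_2)=\vno\big\}.
\end{equation}
By Lemma~\ref{lem:square} and the definition of $Q_{t_0}^{k_0}$,
\begin{equation}\label{WGamma}
\E\,\Gamma(P_{t_1}X^{k_1},P_{t_2}X^{k_2})(\bC_{t_0})=W(\vec t,\vec k)
\qquad\text{if }k_0=-k_1-k_2.
\end{equation}
In the next lemma, the three momenta vary independently.

\begin{lemma}[The vertex factor]\label{lem:vertex}
The limit $V=A^{-3}\lim_{t\uparrow\infty}W((t,t,t),\vec0)$ exists and equals
$2+O(\beta)$. If $\sigma^2|k_j|^2t_j\le R$ for $j=0,1,2$, then
\begin{equation}\label{Wasy}
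W(\vec t,\vec k)=A^3V\prod_{j=0}^2g_{t_j}(k_j)+O\big((1+\min_jt_j)^{-\kappa}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(\vec t,\vec k)=W(\vec t,\vec k)/\prod_j\big(Ag_{t_j}(k_j)\big)$. On the
stated domain, $W$ is bounded and the denominator is bounded away from zero.

\emph{Step 1: one branch at a time.} We claim that, for each $j$,
\begin{equation}\label{leg}
\Phi(\vec t,\vec k)=\hat\psi_j(k_j)+O\big((1+t_j)^{-\kappa}\big),\qquad
\sum_zw_0(z)^\kappa|\psi_j(z)|\le C,
\end{equation}
where $\psi_j$ depends on the other two pairs $(t_l,k_l)$ but not on $(t_j,k_j)$.

Fix $y$ in \eqref{Wdef} and integrate out $B_j$. For $j=0$ this gives
$\varphi_{t_0}^{k_0}(S(y,B_1,B_2))$, and for $j=1,2$ it gives
$\varphi_{t_j}^{k_j}((B_0\cup\{o\})-y)$. In each case the result is multiplied by an
indicator involving only $y$ and the other two sets. So we have an integral
$\int\varphi_{t_j}^{k_j}d\nu$, where $\nu$ does not depend on $(t_j,k_j)$, and
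$\|\nu\|\le C$ uniformly in $y$ by Lemma~\ref{lem:nbr}. Apply
Proposition~\ref{prop:exp}(b) and sum over $y$. For $j=0$, the factor
$e^{-\ii k_0\cdot y}$ translates $\psi$ by $-y$. This is harmless, since
$\sum_yq(y)w_0(y)\le C$. We have proved \eqref{leg}.

\emph{Step 2: dependence on the times.} Let $\Phi_t(\vec k)=\Phi((t,t,t),\vec k)$.
Changing one time after another in \eqref{leg}, we get
\begin{equation}\label{time}
\Phi(\vec t,\vec k)=\Phi_t(\vec k)+O(t^{-\kappa})\qquad(1\le t\le\min_jt_j).
\end{equation}
In particular, $V$ exists and $\Phi_t(\vec0)=V+O(t^{-\kappa})$. By \eqref{meanfield}
and \eqref{WGamma}, $W((t,t,t),\vec0)=(1+\lc)\hat\tau_t(0)^3+O(\beta)$. Letting
$t\uparrow\infty$ gives $V=2+O(\beta)$.

\emph{Step 3: dependence on the momenta.} For $t\ge1$, let $\mathbb B_t$ be the set
of $\vec k$ with $\sigma^2|k_j|^2t\le R$ for all $j$, and let $\vec k\in\mathbb B_t$.
For real $a$ and $|\theta|\le2$,
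\[
\big|e^{\ii\theta a}-(1-\theta)-\theta e^{\ii a}\big|\le C(a^2\wedge1)\le C|a|^{2\kappa}.
\]
By \eqref{leg}, with $4R$ in place of $R$, the function
$\Phi_t(\theta_0k_0,\theta_1k_1,\theta_2k_2)$ on $[-2,2]^3$ is therefore within
$O(t^{-\kappa})$ of its linear interpolation between $\theta_j=0$ and $\theta_j=1$,
for each $j$. Interpolating in all three variables, we see that
$\theta\mapsto\Phi_t(\theta\vec k)$ is within $O(t^{-\kappa})$ of a cubic polynomial on
$[-2,2]$. By reflection symmetry, $\Phi_t$ is even. We may thus replace the cubic by
its even part $a_0+a_2\theta^2$. Comparing $\theta=0,1,2$ gives
\begin{equation}\label{double}
\Phi_t(\vec k)-V=\tfrac14\big(\Phi_t(2\vec k)-V\big)+O(t^{-\kappa}).
\end{equation}

Let $E_t=\sup_{\mathbb B_t}|\Phi_t-V|$. If $\vec k\in\mathbb B_{4t}$, then
$2\vec k\in\mathbb B_t$. So \eqref{time} and \eqref{double} give
$E_{4t}\le\frac14E_t+Ct^{-\kappa}$. Since $E_1\le C$ and $\kappa<1$, it follows that
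$E_t\le Ct^{-\kappa}$ whenever $t$ is a power of 4. Use \eqref{time} once more, with
the largest such $t\le\min_jt_j$. This proves \eqref{Wasy} for $\min_jt_j\ge1$, and
otherwise \eqref{Wasy} is trivial.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}(b) for $d>4$}
Recall that $H=T$. Let $k=k_1+k_2$ and $\eps_0=(1+t_1)^{-\kappa}+(1+t_2)^{-\kappa}$.
By Lemma~\ref{lem:square}, and since $X^k=f_\vno^k$, the function $Z$ in \eqref{Zdef}
has the form $f_{\nu'}^k$ with $\|\nu'\|\le C$. By \eqref{WGamma}, \eqref{Wasy} and
\eqref{gauss},
\begin{equation}\label{meanZ}
|\E Z(\bC_u)|\le C\big((1+u)^{-\kappa}+\eps_0\big)\qquad(u\le T).
\end{equation}
This proves the claim for $m=0$.

Let $m\ge1$. Apply \eqref{prod} to the martingale $N_u^0=P_{s-u}Z(\bC_u)$ and the
factors $N^1,\dots,N^m$ of $Y$, all stopped at time $s$ at the latest. Write $s_l$ for
the stopping time of $N^l$, and put
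\[
\Xi_u=1+|\bC_u|+\sum_{l=1}^m|\bC_{u\wedge s_l}|,\qquad
\Lambda_u=|N_u^0|+\sum_yc(y,\bC_u)\,|\nabla_yP_{s-u}Z(\bC_u)|.
\]
By \eqref{basic}, every integrand in \eqref{prod} is bounded by
$C\,\E[\Xi_u^{m-1}\Lambda_u]$. Indeed, if $0\in I$, at most $m-1$ factors lie outside
$I$. If $0\notin I$, at most $m-2$ factors other than $N^0$ lie outside $I$, and the
total flip rate supplies one more power of $\Xi_u$. Hence
\begin{equation}\label{last}
\big|\E[Z(\bC_s)Y_s]\big|\le C|\E Z(\bC_s)|+C\int_0^s\E[\Xi_u^{m-1}\Lambda_u]\,du.
\end{equation}

Let $U=\nabla_oP_{s-u}Z$. By \eqref{tele} and \eqref{basic},
\[
\E\Lambda_u\le\int Q_u(dB)\Big(|U(B_<)|+\sum_yq(y)\,\big|U\big((B\cup\{o\})-y\big)\big|\Big).
\]
The right side equals $\int|U|\,d\nu$ for a positive measure $\nu$ with $\|\nu\|\le C$.
By \eqref{meanZ} and Proposition~\ref{prop:exp}(a),
\[
\E\Lambda_u\le C\big((1+s-u)^{-\kappa}+\eps_0\big).
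\]
Also $\Lambda_u\le C\Xi_u^2$, since $|P_tZ(B)|\le C|B|$. By \eqref{trunc} with
$\gamma=\kappa-\delta$, the integral in \eqref{last} is therefore at most
\[
CT^{m+\kappa-\delta}\big(T^{-\kappa}+\eps_0\big)\le CT^m\big(\eps(s)+\eps(t_1)+\eps(t_2)\big).
\]
The first term in \eqref{last} obeys the same bound, by \eqref{meanZ}. This proves
Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
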